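\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mub}{\mathit{mub}}
\newcommand{\link}{\mathit{link}}
\newcommand{\enc}{\mathit{enc}}
\newcommand{\spans}{\mathit{spans}}
\newcommand{\sameSize}{\mathit{sameSize}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}:\par\nopagebreak\smallskip}

\title[Maximal Definability in Graph Orders]{A Short Proof of Maximal Definability\\ in Graph Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{first order definability, graph order, subgraph, induced subgraph, graph minor, Young's lattice}

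\begin{document}

\begin{abstract}
Let $\G$ be the set of isomorphism types of finite graphs. Thinniyam proved that the relations definable in the subgraph order $(\G,\leq_s)$, in the induced subgraph order with one constant $(\G,\leq_i,P_3)$, and in the expanded minor order $(\G,\leq_m,\sameSize)$ are exactly the arithmetical ones. We give a short proof whose only outside ingredient is the definability of recursive relations in arithmetic.

The proof reduces the theorem to defining arithmetic and finding finitely many formulae with numerical parameters that tell any two graphs apart. Arithmetic comes from a copy of Young's lattice, and the formulae come from marking vertices with stars. We also show that $\sameSize$ can be dropped from the minor order, which answers a question in Thinniyam's paper.
\end{abstract}

\maketitle

\section{Introduction}

Logic can speak about finite graphs in two ways. It can treat one graph as a structure and quantify over its vertices, or it can take the set $\G$ of all graphs as its domain and quantify over graphs. We consider the second setting, with $\G$ ordered by the induced subgraph relation $\leq_i$, the subgraph relation $\leq_s$ or the minor relation $\leq_m$. A formula then has no access to vertices or edges and can only compare whole graphs.

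Thinniyam \cite{Thi18} showed that such comparisons are nevertheless as expressive as they could be. Each of $(\G,\leq_i,P_3)$, $(\G,\leq_s)$ and $(\G,\leq_m,\sameSize)$ defines every arithmetical relation over graphs. This is the \emph{maximal definability property} of Kudinov, Selivanov and Yartseva \cite{KS09,KSY10}.

The theorem belongs to a line of work begun by Je\v{z}ek and McKenzie (see \cite{JM10}), continued for graphs by Wires \cite{Wir16} and by Ramanujam and Thinniyam \cite{RT16}, and for directed graphs by Kunos \cite{Kun19,Kun21}. The proof in \cite{Thi18} uses \emph{o-presentations}, in which the vertices of a graph carry cycles of different lengths. It defines the set of o-presentations, the graph that each presents, and the adjacency of the marked vertices. On the way it needs trees, paths, cycles, connectivity, components, disjoint union, cardinality and the number of edges. Many of these definitions are imported from \cite{Wir16,RT16}.

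We reprove the theorem without using any of those results. Of the notions just listed we define only cardinality, and only in the subgraph and minor orders, where it is immediate.

In Section~\ref{sec:general} we show that a structure which defines arithmetic only has to \emph{distinguish} graphs. Given two graphs, we may design a gadget for that pair and pass a description of it to a fixed formula as a number. No formula has to recognize the gadgets. We also give one argument that supplies arithmetic for all the orders. In Section~\ref{sec:orders} we distinguish graphs with one formula in the induced subgraph order and three in the subgraph order. We then define $\leq_s$ from $\leq_m$ alone. This settles the case of the pure minor order, left open in \cite[Section~5]{Thi18}; we know of no earlier solution.

Several ideas are borrowed. Marking vertices by large gadgets comes from \cite{JM10,Wir16}. In particular, the graph $\widehat g$ of Section~\ref{sub:subgraph} is an o-presentation with stars in place of cycles, and as in \cite{Thi18} we compare it with the disjoint union of a graph and the markers. Building graphs by minimality conditions is common in this literature; see \cite{Kun19}. Lemma~\ref{lem:young} is essentially due to Wires \cite{Wir19}, whose proof also uses rectangles and staircases; we give a shorter one. Theorem~\ref{thm:criterion} follows a pattern familiar from work on bi-interpretability with arithmetic (compare \cite{NSS98}), in which an element is identified by the sets of numbers that it codes.

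\section{Preliminaries}

\subsection{Graphs and Graph Orders}
Graphs are finite and simple, isomorphic graphs are identified, and the graph with no vertices is allowed. We write $g\leq_i h$ if $g$ arises from $h$ by deleting vertices, $g\leq_s h$ if edges may also be deleted, and $g\leq_m h$ if edges may also be contracted. The numbers of vertices and edges of $g$ are $|g|$ and $\|g\|$, and $\sameSize(g,h)$ means $\|g\|=\|h\|$. Disjoint union is written $g\cup h$.

The edgeless graph, the clique and the path on $k$ vertices are $N_k$, $K_k$ and $P_k$, and $\NN=\{N_k:k\geq0\}$. A \emph{star} is a graph $K_{1,a}$ with $a\geq 1$; it has a centre and $a$ leaves. A \emph{star forest} is a possibly empty disjoint union of stars. Thus a star forest has no isolated vertices. The family of star forests is denoted $\FF$.

\subsection{First Order Structures and Definability}
Definable means first order definable without parameters, and $\Def(\mathcal A)$ is the set of relations definable in $\mathcal A$. In every poset we can define the covering relation $x\lessdot y$. We can also define $\mub(z,x,y)$, which says that $z$ is a minimal common upper bound of $x$ and $y$.

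\begin{obs}\label{obs:mub}
Suppose that $\mub(z,x,y)$ holds for $\leq_i$ or for $\leq_s$, and fix corresponding copies of $x$ and $y$ in $z$. Then every vertex of $z$ lies in one of the copies. For $\leq_s$, so does every edge.
\end{obs}

Indeed, anything else could be deleted to give a smaller upper bound.

\subsection{Arithmetical Predicates over Graphs}
Fix a computable enumeration $\gamma_0,\gamma_1,\dots$ of $\G$ without repetitions. For instance, list graphs by the least binary code of an adjacency matrix, which is the order $\leq_t$ of \cite{Thi18}. Let $\mathit{plus}_t$ and $\mathit{times}_t$ be the ternary relations on $\G$ given by addition and multiplication of indices.

\begin{defi}[Arithmetical Relations]
A relation over graphs is \emph{arithmetical} if the corresponding relation on indices is definable in $(\mathbb N,+,\times)$, that is, if it lies in $\Def(\G,\mathit{plus}_t,\mathit{times}_t)$. It is \emph{recursive} if the relation on indices is recursive. A structure $(\G,\tau)$, with $\tau$ consisting of relations and constants, is \emph{arithmetical} if the relations in $\tau$ are. It has the \emph{maximal definability property} if its definable relations are exactly the arithmetical ones.
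\end{defi}

The following is the only result we quote.

\begin{thm}[G\"odel; see {\cite[Chapter 3]{End01}}]\label{thm:godel}
Every recursive relation on $\mathbb N$ is definable in $(\mathbb N,+,\times)$.
\end{thm}

The three orders and $\sameSize$ are recursive, so all the structures we consider on $\G$ are arithmetical. By substitution, every relation definable in an arithmetical structure is arithmetical.

\section{Maximal Definability in an Arbitrary Structure over Graphs}\label{sec:general}

In formulae over graphs, the number $k$ is represented by the graph $N_k$.

\begin{defi}[Separating Structure]
An arithmetical structure $(\G,\tau)$ is \emph{separating} if it satisfies two conditions.
\begin{itemize}
\item[(S1)] The family $\NN$ is definable, and so are addition and multiplication on it.
\item[(S2)] There are finitely many formulae $\psi_j(x,\bar n)$ such that, whenever $g\neq h$, the statements $\psi_j(g,\bar n)$ and $\psi_j(h,\bar n)$ have different truth values for some $j$ and some tuple of numbers $\bar n$.
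\end{itemize}
\end{defi}

\begin{thm}\label{thm:criterion}
Every separating structure has the maximal definability property.
\end{thm}

\begin{proof}
The structure is arithmetical and the index of $N_n$ is computable from $n$. Hence the set of tuples of numbers $(k,\bar n)$ for which $\psi_j(\gamma_k,\bar n)$ holds is definable in $(\mathbb N,+,\times)$. By (S1), some $\tau$-formula $\psi_j^*(k,\bar n)$ defines this set on $\NN$. Put
\[
\enc(x,k):=k\in\NN\ \wedge\ \bigwedge_j\ \forall\bar n\in\NN\ \bigl(\psi_j(x,\bar n)\leftrightarrow\psi^*_j(k,\bar n)\bigr).
\]
By (S2), $\enc(x,k)$ holds exactly when $x=\gamma_k$. If $R$ is arithmetical, then by (S1) the corresponding relation on indices is defined on $\NN$ by a $\tau$-formula $R^*$. So $R$ is defined by
$\exists\bar k\,\bigl(R^*(\bar k)\wedge\bigwedge_l\enc(x_l,k_l)\bigr)$.
\end{proof}

We will obtain (S1) from \emph{Young's lattice} $\mathbb Y$. Its elements are the \emph{partitions}, the non-increasing and eventually zero sequences $\lambda=(\lambda_1,\lambda_2,\dots)$ of natural numbers, ordered coordinatewise. Write $(a^i)$ for the partition whose first $i$ entries are $a$ and whose other entries are $0$. The \emph{rows} are the partitions $(a)=(a^1)$ and the \emph{columns} are the partitions $(1^a)$, for $a\geq0$.

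\begin{lem}[cf.\ Wires \cite{Wir19}]\label{lem:young}
In $\mathbb Y$ with a constant for the row $(2)$, the bijection $(a)\mapsto(1^a)$ from rows to columns is definable. With numbers represented by rows or by columns, addition, multiplication and the ternary relation $\lambda_i=a$ are definable.
\end{lem}

\begin{proof}
The column $(1^2)$ is the only element of height two other than $(2)$. The rows are the elements not above $(1^2)$, and the columns are those not above $(2)$. Each family is a chain, so it has a definable successor function. For $i\geq1$, the rectangle $(a^i)$ is the greatest partition above neither $(a+1)$ nor $(1^{i+1})$, and $\lambda_i\geq a$ if and only if $(a^i)\leq\lambda$. So $\lambda_i=a$ is definable when $i$ is given as a column and $a$ as a row. Now
\[
c=a+bd\iff\exists\lambda\ \bigl[\lambda_1=c\ \wedge\ \lambda_{b+1}=a\ \wedge\ \forall i\,(1\leq i\leq b\rightarrow\lambda_i=\lambda_{i+1}+d)\bigr].
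\]
For $d=1$ the right side uses only successors, so it defines $c=a+b$ for rows $a,c$ and a column $b$. Taking $a=0$ gives the bijection, and hence addition of rows. The right side is now expressible for a variable $d$, and taking $a=0$ gives multiplication.
\end{proof}

\section{Maximal Definability in Graph Orders}\label{sec:orders}

We show that $(\G,\leq_i,P_3)$ and $(\G,\leq_s)$ are separating, and then reduce the minor order to the subgraph order. Once (S1) is known, Theorem~\ref{thm:godel} lets us use any recursive relation between numbers in a formula. We fix computable listings $D_0,D_1,\dots$ of the finite sets of numbers and $E_0,E_1,\dots$ of the finite sets of pairs of numbers.

\subsection{Induced Subgraph Order}
Throughout this subsection, covers, upper bounds and copies refer to $\leq_i$.

\step{$(\G,\leq_i,P_3)$ satisfies (S1)}

The graphs not above $P_3$ are the disjoint unions of cliques. Listing the sizes of the cliques in non-increasing order identifies this definable poset with $\mathbb Y$. The rows are the graphs $K_a$ and the columns are the graphs $N_a$. So (S1) follows from Lemma~\ref{lem:young} and the definability of $K_2$, which we now check.

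\begin{lem}\label{lem:constants}
The graphs $K_2$ and $K_2\cup N_1$ are definable in $(\G,\leq_i,P_3)$.
\end{lem}

\begin{proof}
There are five graphs of height four, that is, with four vertices, that are not above $P_3$. An upper cover arises by adding a vertex, so $K_4$, $N_4$, $K_2\cup K_2$ and $K_3\cup N_1$ have at most $5$, $5$, $6$ and $8$ upper covers. The fifth graph, $K_2\cup N_2$, has nine. Indeed, join the new vertex to $r$ vertices of $K_2$ and $s$ vertices of $N_2$, where $0\leq r,s\leq2$. The result has $1+r+s$ edges and, unless $r=s=0$, exactly $2-s$ isolated vertices, so it determines $r$ and $s$.

Thus $K_2\cup N_2$ is definable. Its lower covers are $N_3$, which covers only $N_2$, and $K_2\cup N_1$, which covers $N_2$ and $K_2$. This defines both graphs.
\end{proof}

\step{$(\G,\leq_i,P_3)$ satisfies (S2)}

We will recognize vertices by their degrees, so we need a formula that detects an edge between vertices of given degrees.

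The upper covers of $N_m$ are $N_{m+1}$ and the graphs $L_{m,a}=K_{1,a}\cup N_{m-a}$ for $1\leq a\leq m$. Among them, the star $K_{1,m}$ is the only one above $K_2$ but not above $K_2\cup N_1$. In turn, $L_{m,a}$ is the only one above $K_{1,a}$ but not above $K_{1,a+1}$. Hence $K_{1,m}$ and $L_{m,a}$ are definable functions of their subscripts, and we may put
\[
\link(u,m,a,b):=3\leq a<b\leq m\ \wedge\ L_{m,a}\lessdot u\ \wedge\ L_{m,b}\lessdot u\ \wedge\ K_{1,b+1}\leq_i u.
\]

\begin{lem}\label{lem:link}
If $\link(u,m,a,b)$ holds, then $|u|=m+2$ and $u$ has an edge whose ends have degrees $a+1$ and $b+1$.
\end{lem}

\begin{proof}
Choose a vertex $s$ with $u-s=L_{m,a}$; in particular $|u|=m+2$. Let $t$ be the centre of the star in $u-s$. In $u$, the degree of $t$ is $a$ or $a+1$, and every vertex other than $s,t$ has degree at most $2$. Since $K_{1,b+1}\leq_i u$, the degree of $s$ is at least $b+1$.

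Choose $r$ with $u-r=L_{m,b}$. Then $r\neq s$ because $a\neq b$. So $r=t$, since otherwise $s$ and $t$ would both have degree at least $2$ in $L_{m,b}$. Thus $s$ is the centre of the star in $u-t$ and has degree $b$ there. It follows that $st$ is an edge, with ends of the stated degrees.
\end{proof}

The separating formula adds two vertices to $x$, takes a minimal upper bound with $N_m$, and asks for a prescribed list of links:
\begin{align*}
\psi(x,m,q):=\exists y,w,z\ \bigl[\,&x\lessdot y\lessdot w\ \wedge\ \mub(z,w,N_m)\ \wedge\\
&\forall(a,b)\in E_q\ \exists u\leq_i z\ \link(u,m,a,b)\,\bigr].
\end{align*}

\begin{lem}\label{lem:induced}
The formula $\psi$ witnesses \textup{(S2)}. Hence $(\G,\leq_i,P_3)$ is separating.
\end{lem}

\begin{proof}
Let $g\neq h$. By symmetry, assume that either $|h|<|g|$, or $|h|=|g|$ and $\|h\|\leq\|g\|$. Form $w$ from $g$ by adding two vertices, each adjacent to all other vertices. Let $v_1,\dots,v_n$ be the vertices of $w$. Since $g$ is nonempty, $n\geq3$ and all degrees in $w$ are at least $2$. Form $z$ from $w$ by attaching $ni$ new leaves to $v_i$, for each $i$. Let $m$ be the total number of leaves, and choose $q$ with
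\[
E_q=\{(ni,nj): i<j\text{ and }v_iv_j\text{ is an edge of }w\}.
\]

\emph{The statement $\psi(g,m,q)$ is true.} A copy of $w$ in $z$ contains no leaf, so it consists of all the $v_i$. The leaves form the only independent set of size $m$, since using $v_i$ excludes its $ni\geq3$ leaves. Hence $\mub(z,w,N_m)$. For each edge $v_iv_j$ with $i<j$, the graph $u$ induced by $v_i$, $v_j$ and all $m$ leaves satisfies $\link(u,m,ni,nj)$.

\emph{The statement $\psi(h,m,q)$ is false.} Suppose it holds, with witnesses $w'$ and $z'$. By Observation~\ref{obs:mub}, the vertex set of $z'$ is the union of a set $X$ inducing $w'$ and an independent set $I$ of size $m$. Here $|X|=|h|+2\leq n$. For $1\leq i\leq n$, say that a vertex of $z'$ has \emph{label} $i$ if its degree is strictly between $ni$ and $n(i+1)$. Vertices of $I$ have degree at most $n$, so all labelled vertices lie in $X$.

An induced subgraph with $m+2$ vertices omits at most $n-2$ vertices of $z'$. So Lemma~\ref{lem:link} gives, for every edge $v_iv_j$ of $w$, an edge of $z'$ whose ends have labels $i$ and $j$. As $w$ has no isolated vertex, all $n$ labels occur. Since $|X|\leq n$, each occurs exactly once and $|X|=n$. Therefore $w$ is a spanning subgraph of $w'$.

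Now $h$ arises from $w'$ by deleting two vertices. Deleting any two vertices from $w$ leaves a graph with $g$ as a spanning subgraph, because each deleted vertex of $g$ can be replaced by a surviving added vertex. So $g$ is a spanning subgraph of $h$. Then $|h|=|g|$, and $\|h\|\leq\|g\|$ forces $h=g$, a contradiction.
\end{proof}

\subsection{Subgraph Order}\label{sub:subgraph}
The basic predicates have the same definitions in the subgraph and minor orders, so we treat them together. For $\NN$ and cardinality we follow \cite{RT16,Thi18}.

\begin{lem}\label{lem:basic}
The families $\NN$ and $\FF$ and the map $x\mapsto N_{|x|}$ are definable in $(\G,\leq_s)$ and in $(\G,\leq_m)$.
\end{lem}

\begin{proof}
Both orders begin with $N_0\lessdot N_1\lessdot N_2$, and the upper covers of $N_2$ are $K_2$ and $N_3$. The only upper cover of $K_2$ is $K_2\cup N_1$, while $N_3$ is covered by $K_2\cup N_1$ and $N_4$. So $K_2$ is definable. The family $\NN$ consists of the graphs not above $K_2$, and $N_{|x|}$ is its greatest member below $x$.

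The two orders agree on graphs with a fixed number of vertices. The greatest graph on three vertices is $K_3$. Among graphs on four vertices, $P_4$ is the least one lying above two incomparable ones. Indeed, $P_4$ lies above $K_2\cup K_2$ and $P_3\cup N_1$. A graph on four vertices not containing $P_4$ is a subgraph of $K_3\cup N_1$, $K_{1,3}$ or $K_2\cup K_2$, and the spanning subgraphs of each of these form a chain.

A graph has no subgraph $K_3$ or $P_4$ exactly when its components are stars and single vertices. All minors of such a graph are subgraphs of it, so excluding $K_3$ and $P_4$ defines this class in both orders. A member has an isolated vertex exactly when it has a lower cover with fewer vertices. Discarding these members leaves $\FF$.
\end{proof}

For the rest of this subsection, upper bounds and copies refer to $\leq_s$.

\step{$(\G,\leq_s)$ satisfies (S1)}

A star has no two disjoint edges, so an embedding between star forests sends distinct components into distinct components. Listing the numbers of leaves in non-increasing order therefore identifies $(\FF,\leq_s)$ with $\mathbb Y$. The nonzero rows are the stars, and $(2)$ is the only star forest on three vertices. The map $K_{1,a}\mapsto N_a$ is definable because $|K_{1,a}|=a+1$. So Lemma~\ref{lem:young} gives (S1).

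Let $f_0,f_1,\dots$ be a computable enumeration of $\FF$. The map $p\mapsto f_p$ is also definable: the $i$th entry of the partition $f_p$ is a recursive function of $p$ and $i$, and Lemma~\ref{lem:young} lets us say that a star forest has these entries.

\step{$(\G,\leq_s)$ satisfies (S2)}

Let $\Sp(z)=\{f\in\FF: f\leq_s z,\ |f|=|z|\}$ be the set of spanning star forests of $z$, up to isomorphism. By the previous paragraph we can define the predicate $\spans(z,q)$, which says that $\Sp(z)=\{f_p:p\in D_q\}$.

\begin{defi}[Star Marking]
Let $g$ have vertices $v_1,\dots,v_n$, where $n\geq1$. Put $a_i=5ni$ and $F=\bigcup_{i=1}^nK_{1,a_i}$, and let $c_i$ be the centre of the $i$th star. The graph $\widehat g$ is obtained from $g\cup F$ by adding the edges $c_1v_1,\dots,c_nv_n$.
\end{defi}

\begin{lem}\label{lem:marking}
If $\Sp(z)=\Sp(\widehat g)$ and $x\cup F\leq_s z$, then $x\leq_s g$.
\end{lem}

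\begin{proof}
A spanning star forest of $\widehat g$ must cover the leaves of $F$, so it contains every edge of $F$. It therefore has the following form.
\begin{itemize}
\item[$(*)$] Each $c_i$ is the centre of a component, which has $a_i+1$ leaves if it contains $v_i$ and $a_i$ leaves otherwise. The other components lie in $g$ and cover the remaining vertices $v_i$.
\end{itemize}
One such forest is $\bigcup_iK_{1,a_i+1}$. Fix a spanning copy of it in $z$, with centres $d_i$ and leaf sets $U_i$, and let $z^-=z-\{d_1,\dots,d_n\}$.

Let $e$ be a subgraph of $z^-$ consisting of one or two edges and their ends, and let $r_i\leq4$ be the number of its vertices in $U_i$. Then
\begin{equation}\label{eq:forest}
e\ \cup\ \bigcup_{i=1}^nK_{1,\,a_i+1-r_i}
\end{equation}
is a spanning star forest of $z$, and hence of $\widehat g$. By $(*)$ it has, for each $i$, a component with $a_i$ or $a_i+1$ leaves. The numbers $0,a_1,\dots,a_n$ are at least $5$ apart, so this component can only be $K_{1,a_i+1-r_i}$. Thus $r_i\leq1$.

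It follows that $U_i$ contains at most one vertex that is not isolated in $z^-$, since otherwise we could choose $e$ to cover two of them. Call this vertex $u_i$ when it exists. If $u_iu_j$ is an edge, take $e$ to be this edge. In a spanning copy of \eqref{eq:forest} in $\widehat g$, the stars centred at $c_1,\dots,c_n$ cover everything except $v_i$ and $v_j$, so the remaining component is an edge $v_iv_j$. Hence $u_i\mapsto v_i$ embeds $z^-$, with its isolated vertices removed, into $g$.

In particular, every vertex of $z^-$ has degree less than $2n<a_1$ in $z$. So in a copy of $x\cup F$ in $z$, the centres of $F$ occupy all the $d_i$, and $x$ lies in $z^-$. Thus $x$, with its isolated vertices removed, embeds into $g$. There is room for those vertices too, because $|x|\leq|z|-|F|=n$.
\end{proof}

The separating formulae are
\begin{align*}
\psi_1(x,k)&:=\ |x|=k,\\
\psi_2(x,p)&:=\ f_p\leq_s x,\\
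\psi_3(x,p,q)&:=\ \forall y,w\ \bigl[\,\bigl(y\leq_s x\ \wedge\ \mub(w,y,f_p)\ \wedge\ |w|=|y|+|f_p|\bigr)\\
&\hspace{7em}\rightarrow\exists z\,\bigl(w\leq_s z\ \wedge\ \spans(z,q)\bigr)\bigr].
\end{align*}
By Observation~\ref{obs:mub}, the premise in $\psi_3$ implies $w=y\cup f_p$.

\begin{lem}\label{lem:subgraph}
The formulae $\psi_1,\psi_2,\psi_3$ witness \textup{(S2)}. Hence $(\G,\leq_s)$ is separating.
\end{lem}

\begin{proof}
Suppose that $g$ and $h$ agree on these formulae for all parameters. By $\psi_1$ they have the same number $n$ of vertices, and we may assume $n\geq1$. Let $g_1$ be the union of the components of $g$ that are stars, and $g_0$ the union of those that are neither stars nor single vertices. Define $h_1$ and $h_0$ likewise. It suffices to show that $g_0=h_0$ and $g_1=h_1$.

Choose $p$ with $f_p=F$ and $q$ with $\spans(\widehat g,q)$. Then $\psi_3(g,p,q)$ holds, with $z=\widehat g$, and so $\psi_3(h,p,q)$ holds. No component of $h_0$ embeds into a star, and the components of $F$ are too large to embed into $h_0$. So $h_0\cup F$ contains only one copy of $h_0$ and one of $F$, and is a minimal upper bound of the two. Applying $\psi_3(h,p,q)$ to $y=h_0$ and $w=h_0\cup F$, and then Lemma~\ref{lem:marking}, gives $h_0\leq_s g$. As no component of $h_0$ embeds into a star, $h_0\leq_s g_0$. By symmetry, $g_0=h_0$.

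Give the star $K_{1,a}$ the weight $(n+1)^a$, and a star forest the total weight of its components. Let $\mu(x)$ be the greatest weight of a star forest below $x$. Then $\mu$ is additive over disjoint unions, vanishes on $\NN$, and equals the weight on star forests. By $\psi_2$ we have $\mu(g)=\mu(h)$, so $g_1$ and $h_1$ have the same weight. The digits of this weight in base $n+1$ are the multiplicities of the stars, so $g_1=h_1$.
\end{proof}

\subsection{Minor Order}
We use the formula by which \cite{Thi18} recovers $\leq_s$, with a condition on star forests in place of $\sameSize$.

\begin{lem}\label{lem:minor}
The relation $\leq_s$ is definable in $(\G,\leq_m)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic} it suffices to show that $x\leq_s y$ is equivalent to
\[
\exists z\ \bigl[\,x\leq_m z\leq_m y\ \wedge\ |z|=|y|\ \wedge\ \forall f\in\FF\ (f\leq_m z\rightarrow f\leq_m x)\,\bigr].
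\]
If $x\leq_s y$, take $z=x\cup N_{|y|-|x|}$. Every minor of $z$ without isolated vertices is a minor of $x$.

Conversely, let $z$ be a witness, and let $\nu$ count the non-isolated vertices of a graph. Deletions never increase $\nu$, and a contraction decreases it. Take a minimal set of edges covering the non-isolated vertices of $z$. Each of its edges has an end covered by no other, so it forms a star forest $f$. Then $f\leq_m x$, so $\nu(z)=\nu(f)\leq\nu(x)$. Hence no contraction is used in passing from $z$ to $x$. None is used in passing from $y$ to $z$ either, since $|z|=|y|$. Thus $x\leq_s y$.
\end{proof}

We can now state the theorem of \cite{Thi18}, together with its extension to the pure minor order.

\begin{thm}[Maximal Definability]\label{thm:main}
The structures $(\G,\leq_i,P_3)$, $(\G,\leq_s)$, $(\G,\leq_m,\sameSize)$ and $(\G,\leq_m)$ have the maximal definability property. That is,
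\begin{align*}
\Def(\G,\mathit{plus}_t,\mathit{times}_t)&=\Def(\G,\leq_i,P_3)=\Def(\G,\leq_s)\\
&=\Def(\G,\leq_m,\sameSize)=\Def(\G,\leq_m).
\end{align*}
\end{thm}

\begin{proof}
The first two structures are separating by Lemmas~\ref{lem:induced} and~\ref{lem:subgraph}, so Theorem~\ref{thm:criterion} applies. The other two are arithmetical, and they define $\leq_s$ by Lemma~\ref{lem:minor}.
\end{proof}

With Theorem~\ref{thm:godel} this gives the following.

\begin{cor}
Every recursive relation over graphs is definable in each of the four structures. In particular every graph is definable, so the subgraph and minor orders have no nontrivial automorphisms.
\end{cor}

\section{Discussion}

Conditions (S1) and (S2) are necessary as well as sufficient. A structure with the maximal definability property satisfies (S1), and it defines the relation $x=\gamma_k$, which witnesses (S2). So nothing is lost by using them in place of the conditions for a \emph{capable} structure in \cite{Thi18}. Their advantage is that (S2) is checked outside the logic. We counted vertices and edges in Lemma~\ref{lem:induced}, and used components and weights in Lemma~\ref{lem:subgraph}, without having to define these notions in the order concerned.

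It was noted in \cite[Section~5]{Thi18} that o-presentations rely on an infinite antichain of markers, which the minor order does not have. The markers used here are stars, and these form a chain. In Lemma~\ref{lem:marking} they are kept apart by the requirement that a forest be spanning.

The proof is effective, but the formulae $\psi_j^*$ pass through G\"odel's theorem, and we have not tried to keep their quantifier complexity low. It therefore does not address the questions about syntactic fragments raised in \cite{Thi18}.

\end{document}
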